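\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\sa}{\mathsf a}\newcommand{\sbb}{\mathsf b}
\newcommand{\sB}{\mathsf B}\newcommand{\sF}{\mathsf F}\newcommand{\sG}{\mathsf G}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title{Viscous shocks of $2\times2$ conservation laws split into two waves beyond a fold of the Hugoniot curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

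\begin{document}
\maketitle

\begin{abstract}
We show that a viscous Lax shock which has just passed a nondegenerate zero of its Lopatinski determinant breaks up, under arbitrarily small perturbations, into a second shock and an outgoing rarefaction or shock. The result holds for general $2\times2$ systems with identity viscosity and for shocks of any amplitude, and it is global in time. We obtain an eternal solution joining the two solutions of the Riemann problem, and hence a continuum of vanishing viscosity limits with the same data. The hypotheses are verified for a family of examples. The proof reduces the dynamics to a logistic equation for the shock speed, although the critical eigenvalue is embedded in the essential spectrum and the emitted wave does not decay.
\end{abstract}

\tableofcontents

\section{Introduction}

A shock for which the Riemann problem has a second solution is expected, if unstable, to break up into that solution. This expectation goes back to the stability theory of D'yakov, Erpenbeck and C.~S.~Gardner \cite{D,E,Ga}. It is discussed at length in \cite{Ku,MeP}, and the break-up is seen in computations for viscous gases \cite{KL}. We study it here for viscous profiles.

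A transversal viscous Lax shock can lose spectral stability in two ways \cite{GZ,ZS,Z1}. A pair of nonzero eigenvalues may cross the imaginary axis, which leads to time-periodic shocks \cite{TZ,SS}. Or a real eigenvalue may pass through the origin, which happens at a zero of the Lopatinski determinant. The second case was associated with \emph{wave splitting}, at the linear level, in \cite{ZH,Z1}. Barker, Freist\"uhler and Zumbrun \cite{BFZ} proved that a change of sign of the determinant forces nonuniqueness for nearby Riemann problems, and found numerically that the transitions in their gas-dynamical examples are all of this kind. Other multiple Riemann solutions with viscous profiles appear in \cite{AM,AMPZ}.

The closest nonlinear result is that of Zumbrun \cite{Z2}: an unstable shock has a center stable manifold, and solutions off that manifold leave a neighborhood of the shock. It does not say where they go. Results on the stability of composite waves, such as \cite{KVW,Me}, start near the final pattern, and the eternal solutions of \cite{Se,GS,BCS} describe waves that collide or merge. To our knowledge, no solution has been proved to pass from a Lax shock to a different wave pattern with the same endstates.

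The purpose of this paper is to prove that \emph{splitting takes place just beyond every nondegenerate Lopatinski transition of a $2\times2$ system with identity viscosity}.

\subsection{Equations and assumptions}

Consider
\begin{equation}\label{eq}
u_t+f(u)_x=u_{xx},\qquad u=(u_1,u_2),\quad f\in C^\infty(\R^2;\R^2).
\end{equation}
We start from a standing Lax $1$-shock. The case of a $2$-shock follows by reflection. After a linear change of the unknown, our first assumption reads:
\begin{itemize}
\item[(H1)] $\bar U$ is a stationary solution with limits $u_-$ at $-\infty$ and $u_0$ at $+\infty$. The eigenvalues of $df(u_-)$ are real and positive, and $df(u_0)=\diag(a_1,a_2)$ with $a_1<0<a_2$.
\end{itemize}
The orbit $\bar U$ joins a repeller to a saddle. It therefore continues to a smooth family of profiles $U(y;\sigma)$ with small speed $\sigma$,
\begin{equation}\label{profile}
U'=f(U)-f(u_-)-\sigma(U-u_-),\qquad U(-\infty)=u_-,\quad U(+\infty)=U^+(\sigma).
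\end{equation}
The profiles and their derivatives in $y$ and $\sigma$ approach their limits at a rate $e^{-\theta|y|}$. We fix $\theta>0$ smaller than $|a_1|$, $a_2$ and the eigenvalues of $df(u_-)$.

The Lopatinski determinant $\det(u_0-u_-,e_2)$ is the first component of the jump. We assume that it vanishes:
\begin{itemize}
\item[(H2)] $(u_0-u_-)_1=0$.
\end{itemize}
The Rankine--Hugoniot relation then gives $(U^+)'(0)=\kappa e_2$, with $\kappa:=(u_0-u_-)_2/a_2\ne0$. So the Hugoniot curve is tangent to the outgoing eigenvector. Set
\[
Lv:=v''-(df(\bar U)v)',\qquad M:=\int_\R\p_\sigma U_1(y;0)\,dy .
\]
By (H2), the integral converges and does not depend on the choice of translates. The remaining assumptions are nondegeneracy conditions:
\begin{itemize}
\item[(H3)] $L$ has no $L^2$ eigenvalue $\lambda\neq0$ with $\Re\lambda\ge0$, and $M\ne0$.
\item[(H4)] $\p_2^2f_1(u_0)\ne0$ and $\p_2^2f_2(u_0)\ne0$.
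\end{itemize}
By Lemma \ref{spec} below, (H3) says that exactly one eigenvalue has joined the translational one at the origin. In (H4), the first condition says that the tangency is quadratic. The second is genuine nonlinearity of the outgoing field, and we rescale $u_2$ so that $\p_2^2f_2(u_0)=1$. There is no restriction on the amplitude.

\subsection{The two Riemann solutions}

Near $u_0$, let $\lambda_1<\lambda_2$ be the eigenvalues of $df$. Let $(r,s)=u-u_0+O(|u-u_0|^2)$ be Riemann invariants, with $dr\,df=\lambda_1dr$ and $ds\,df=\lambda_2ds$. Then $\p_s\lambda_2(u_0)=1$. We parametrize the profiles by $p=q\sigma$, where
\[
q:=\frac{\kappa^2a_2\,\p_2^2f_1(u_0)}{2M(a_1-a_2)},
\]
and write $U_p$, $U_p^+$ and $\sigma_p=p/q$ for the profile, its right state and its speed. The shock under study is $U_\e$, with $\e>0$ small. Its right state is $u_+:=U_\e^+$.

\begin{lem}\label{fold}
The function $F(p):=(qa_1/M)\,r(U_p^+)$ satisfies $F(p)=p^2+O(p^3)$. For small $\e>0$ there is $p_s=-\e+O(\e^2)$ such that $u_m:=U^+_{p_s}$ is joined to $u_+$ by a $2$-rarefaction if $\kappa q>0$, and by a viscous $2$-shock if $\kappa q<0$.
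\end{lem}

Thus the Riemann problem $(u_-,u_+)$ has two solutions. One is the single shock. The other, which we call the \emph{split solution}, is the shock $(u_-,u_m)$ followed by a $2$-wave. Let $W(x,t)$ denote that $2$-wave: the centered rarefaction in the first case, and the traveling viscous profile in the second.

\subsection{Results}

\begin{defi}
A solution of \eqref{eq} \emph{splits} if it exists for all large $t$ and there are $X(t),Y(t)=o(t^{1/2})$ such that
\[
\lim_{t\to+\infty}\ \sup_x\big|u(x,t)-U_{p_s}(x-\sigma_{p_s}t-Y(t))-W(x-X(t),t)+u_m\big|=0 .
\]
\end{defi}

Put $\gamma:=\theta/20$, $\eta:=\gamma/1000$ and $\cH:=\{h:\ (1+e^{-\eta x})h\in H^2(\R)\}$.

\begin{theo}\label{main}
Assume {\rm(H1)--(H4)} and let $\e>0$ be sufficiently small.
\begin{itemize}
\item[\rm(i)] There is an open set $\mathcal O\subset\cH$, with $0$ in its closure, such that the solution with initial datum $U_\e+h$ splits for every $h\in\mathcal O$.
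\item[\rm(ii)] There is a bounded smooth solution $u^\infty$ on $\R\times\R$ which splits and satisfies
\[
\sup_x|u^\infty(x,t)-U_\e(x-\sigma_\e t)|\le C_\e e^{\e t/4},\qquad t\le0 .
\]
\end{itemize}
\end{theo}

To leading order, the parameter of the shock obeys the logistic equation $\dot p=p^2-\e^2$, and $u^\infty$ corresponds to its orbit from $\e$ to $-\e$. The three types of behavior of this equation near $p=\e$ account for all small perturbations.

\begin{theo}\label{alt}
Under the same assumptions, let $h$ be sufficiently small in $\cH$, depending on $\e$. Then the solution with datum $U_\e+h$ does one of the following.
\begin{itemize}
\item[\rm(a)] It is global and $\sup_x|u(x,t)-U_\e(x-\xi(t))|\to0$ for some $\xi(t)$.
\item[\rm(b)] It splits.
\item[\rm(c)] It moves away from the fold: for some $t>0$ and $\xi\in\R$, we have $|u(x,t)-U_{2\e}(x-\xi)|\le\e^{4/3}$ for all $x\le\xi+|\log\e|$.
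\end{itemize}
\end{theo}

Rescaling $u^\infty$ shows that the viscous limit does not determine the time of break-up.

\begin{cor}\label{vv}
For each $t_*>0$ there are uniformly bounded solutions of $u_t+f(u)_x=\nu u_{xx}$, with data within $C_\e e^{-\e t_*/4\nu}$ of $U_\e(x/\nu)$, that converge almost everywhere as $\nu\to0$. The limit is the single shock for $t<t_*$, and the split solution centered at $(\sigma_\e t_*,t_*)$ for $t>t_*$.
\end{cor}

\begin{proof}
Take $u^\infty((x-\sigma_\e t_*)/\nu,(t-t_*)/\nu)$.
\end{proof}

\subsection{Verification of the hypotheses}

Condition (H3) can be tested by an Evans function computation for any given system. The next result is proved by hand, and shows that both kinds of splitting occur.

\begin{prop}\label{example}
For either sign of $\kappa q$ there is a flux satisfying {\rm(H1)--(H4)} that is strictly hyperbolic near the closure of the profile.
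\end{prop}

\subsection{Discussion and open problems}

There are two difficulties. The critical eigenvalue lies in the essential spectrum, so the usual center manifold reduction is unavailable. Moreover, the emitted wave has size $\e$ and never disappears, whereas an incoming wave of size $\e^2$ would suffice to push the shock over the fold. We must therefore show, for all time, that what the emitted wave sends back is small compared with its square.

Near the shock we use exponential weights, as in Sattinger \cite{Sa}, with opposite rates for the incoming and outgoing components. We cut off the incoming component at a distance of order $|\log\e|$, and the commutator drives the logistic equation. Away from the shock we estimate the two Riemann invariants on different scales. There we use a variant of the interaction potential of Bianchini and Bressan \cite{BB}, a monotone weight in the spirit of Goodman \cite{Go}, and the shift and Poincar\'e inequality of Kang and Vasseur \cite{KV}.

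We do not follow the solution further in case (c), which need not be governed by the fold alone. Systems of three or more equations and physical viscosity, in particular gas dynamics, remain open. Heuristically, outgoing waves of different families can then cross and reflect waves of size $\e^2$, so we expect a nonlocal term in the reduced equation.

\medskip
\noindent{\bf Plan of the paper.} Section \ref{s:waves} proves Lemma \ref{fold} and describes the outgoing waves. The shock layer is treated in Section \ref{s:near} and the far field in Section \ref{s:far}. Theorems \ref{main} and \ref{alt} are proved in Section \ref{s:proof}, and Proposition \ref{example} in Section \ref{s:ex}.

We write $A\lesssim B$ for $A\le CB$, with $C$ independent of $\e$, of the solution and of the time interval. We write $\lesssim_\e$ when $C$ may depend on $\e$. The $L^2(\R)$ norm is $\|\cdot\|$.

\section{The outgoing waves}\label{s:waves}

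\begin{proof}[Proof of Lemma \ref{fold}]
Let $c=\p_2^2f_1(u_0)$. Differentiating the Rankine--Hugoniot relation twice gives $(U_1^+)''(0)=-\kappa^2c/a_1$. Differentiating $dr\,df=\lambda_1dr$ gives $\p_2^2r(u_0)=c/(a_1-a_2)$. Hence
\[
r(U^+(\sigma))=\frac{\kappa^2c\,a_2}{2a_1(a_1-a_2)}\,\sigma^2+O(\sigma^3),
\]
which is the claim on $F$. The left states joined to $u_+$ by a weak $2$-wave form a continuous curve $r=r(u_+)+O(|s-s(u_+)|^3)$. Since $s(U_p^+)=\kappa p/q+O(p^2)$, the intermediate value theorem gives $p_s$. Finally $\lambda_2(u_+)-\lambda_2(u_m)=2\kappa\e/q+O(\e^2)$, which determines the type of the wave. Weak shocks have profiles by \cite{MP}.
\end{proof}

We work in a frame $y=x-\xi(t)$. If $w_t-\dot\xi w_y+f(w)_y=w_{yy}+g$ and $w$ is near $u_0$, its Riemann invariants satisfy
\begin{equation}\label{rs}
\begin{aligned}
r_t+(\lambda_1-\dot\xi)r_y-r_{yy}&=Q_1+g_1,\\
s_t+(\lambda_2-\dot\xi)s_y-s_{yy}&=Q_2+g_2 .
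\end{aligned}
\end{equation}
Here the $Q_j$ are quadratic forms in $(r_y,s_y)$ with coefficients smooth in $(r,s)$, and $|g_j|\lesssim|g|$.

On a time interval $[t_0,T]$ we compare $w$ with a \emph{reference wave} $\bar w$, with invariants $(\bar r,\bar s)$. It has right state $u_+$ and left state $U^+_{p_*}$, whose invariants we call $(r_*,s_*)$. There are three cases.
\begin{itemize}
\item[(C)] $\bar w\equiv u_+$. We set $p_*=\e$ and $\iota=0$.
\item[(R)] If $\kappa q>0$, then $\bar r\equiv r(u_+)$ and $Z=\lambda_2(\bar w)$ solves $Z_t+ZZ_x=Z_{xx}$, with
\[
Z|_{t=t_0}=Z_-+\frac{Z_+-Z_-}{1+e^{-\e y}},\qquad Z_-=\lambda_2(u_m),\quad Z_+=\lambda_2(u_+).
\]
We set $p_*=p_s$ and $\iota=1$.
\item[(S)] If $\kappa q<0$, then $\bar w$ is the viscous $2$-shock translated by $X(t)$, where $X(t_0)=0$. It is normalized so that $\bar s$ takes its middle value at $(y,t)=(0,t_0)$. We set $p_*=p_s$ and $\iota=1$.
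\end{itemize}
In cases (C) and (R) we put $X\equiv0$.

\begin{lem}\label{ref}
Suppose $|\dot\xi|+|\dot X|\le\e^{1/2}$.
\begin{itemize}
\item[\rm(i)] $(\bar r,\bar s)$ solves \eqref{rs} with $(g_1,g_2)$ replaced by $-\dot X(\bar r_y,\bar s_y)+(E_1,E_2)$. In cases {\rm(C)} and {\rm(S)}, $E_j=0$. In case {\rm(R)}, $\bar s_y>0$, $|E_j|\lesssim\bar s_y^2$ and $\iint\bar s_y^3\lesssim\e^3$.
\item[\rm(ii)] $|\bar w-u_0|+\int|\bar s_y|\,dy\lesssim\e$, $|\bar s_y|\lesssim\e^2$ and $|\bar r_y|\lesssim\e^2|\bar s_y|$. For some $c_0>0$,
\begin{equation}\label{tail}
\e^{-2}|\bar r-r_*|+|\bar s-s_*|+\e^{-1}|\bar s_y|\lesssim\iota\,\e\,e^{c_0\e(y-a_2(t-t_0)/2)} .
\end{equation}
\item[\rm(iii)] There is $\sbb\ge0$, comparable to $|\bar s_y|$, with $\sbb_t+(\Lambda\sbb)_y=\sbb_{yy}$ and $\Lambda\ge a_2/2$.
\item[\rm(iv)] In case {\rm(S)}, $\bar s_y=-\tfrac12(1+O(\e))(s_*-\bar s)(\bar s-s(u_+))$.
\end{itemize}
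\end{lem}

\begin{proof}
Case (C) is trivial. In case (R), $\bar s$ is a smooth function of $Z$ with derivative $1+O(\e)$, which gives the form of $E_j$. Take $t_0=0=\xi(t_0)$. The maximum principle for $Z$ and $Z_x$ gives
\[
0<Z_x\lesssim\frac{\e^2}{1+\e^2t},\qquad 0\le Z-Z_-,\qquad Z-Z_-+\e^{-1}Z_x\lesssim\e\,e^{\e(x-(Z_--\e)t)} .
\]
Together with $\int Z_x\lesssim\e$, this proves (i) and (ii). For (iii), take $\sbb=Z_x$.

In case (S), the profile lies on a one-dimensional center manifold of the traveling-wave equation \cite{MP}. On it, $\bar r=\mathcal R(\bar s)$ and $\bar s_y=G(\bar s)$, with $\mathcal R$ and $G$ uniformly smooth and $G''=1+O(\e)$. As $G$ vanishes at both endstates, (iv) follows, and $|\bar s_{yy}|\lesssim\e|\bar s_y|$. If $\sigma'=a_2+O(\e)$ is the speed of the wave, the first equation of \eqref{rs} becomes $(\lambda_1-\sigma'-G')\mathcal R'\bar s_y=O(\bar s_y^2)$. Thus $\mathcal R'=O(\e^2)$, and (ii) follows from (iv). For (iii), take $\sbb=|\bar s_y|$ and $\Lambda=\sigma'+\dot X-\dot\xi+\sbb_y/\sbb$.
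\end{proof}

\section{The shock layer}\label{s:near}

\subsection{A weighted spectral gap}

Let $\cX$ be the space with norm $\|z\|_{\cX}=\|e^{\eta|y|}z_1\|+\|e^{-\eta y}z_2\|$, and let $\|z\|_{\cX^1}=\|z\|_\cX+\|z_y\|_\cX$. Put $V:=\p_pU_p|_{p=0}$ and $\ell(z):=\int z_1\,dy$. By (H2), $V\in\cX$, and
\[
L\bar U'=0,\qquad LV=-\bar U'/q,\qquad \ell(\bar U')=0,\qquad\ell(V)=M/q .
\]

\begin{lem}\label{spec}
On $\cX$, zero is an isolated eigenvalue of $L$ with generalized eigenspace ${\rm span}(\bar U',V)$. The rest of the spectrum lies in $\Re\lambda\le-c<0$. The spectral projection $\Pi$ satisfies $\ell\Pi=\ell$. If $z_t=L(1-\Pi)z-\Pi z+(1-\Pi)h$ on $[t_0,T]$, then
\begin{equation}\label{maxreg}
\sup\|z\|^2_{\cX^1}+\int\|z\|_{\cX^1}^2\,dt\lesssim\|z(t_0)\|^2_{\cX^1}+\int\|h\|_\cX^2\,dt .
\end{equation}
\end{lem}

\begin{proof}
Conjugate $L$ by a smooth diagonal weight equal to $\diag(e^{\eta|y|},e^{-\eta y})$ for $|y|\ge1$. The weight is scalar for $y\le-1$. For $y\ge1$, the off-diagonal coefficients of $L$ are $O(e^{-\theta y})$, and $2\eta<\theta$. So the result is a sectorial operator $\p_y^2+C_1\p_y+C_0$ on $L^2$ with asymptotically constant coefficients. Its limits at $\pm\infty$ have spectrum in $\Re\lambda\le\eta^2-\eta\theta<0$. To the right of this line, the spectrum therefore consists of isolated eigenvalues of finite multiplicity \cite[Appendix to Ch.~5]{He}.

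Let $z\in\cX$ be an eigenfunction with $\Re\lambda\ge0$, $\lambda\ne0$. For $y\ge0$ we have $z_2''-a_2z_2'-\lambda z_2=O(e^{-(\theta-\eta)y})$. One characteristic root has negative real part, and the other has real part at least $a_2>\eta$. Hence $z_2$ decays exponentially and $z\in L^2$, contrary to (H3).

If $Lz=0$, integration from $-\infty$ gives $z'=df(\bar U)z$. Since $a_2>\eta$, $z$ is a multiple of $\bar U'$. Integration also gives $\ell L=0$. As $\ell(V)\ne0$, the Jordan chain $\bar U',V$ cannot be extended. The range of $1-\Pi$ lies in that of $L$, so $\ell\Pi=\ell$.

Finally, $e^{tL}(1-\Pi)$ decays exponentially, which bounds $\int\|z\|_\cX^2dt$. The usual $L^2$ and $H^1$ energy estimates for the conjugated operator then give \eqref{maxreg}.
\end{proof}

\subsection{The perturbation equations}

Fix the parameters
\[
\delta=\tfrac1{100},\qquad R=\tfrac{10}{\gamma}|\log\e|,\qquad\omega=\e^{1-4\delta},\qquad\omega_1=\e^{1-6\delta},
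\]
so that $e^{-\gamma R}=\e^{10}$ and $e^{\eta R}=\e^{-\delta}$. Let $\chi_0$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put $\chi=\chi_0(y-R)$ and $\vartheta=1-\chi$.

Let $u$ be a solution with datum in $U_\e+\cH$. It stays in this class, is smooth for $t>0$, and continues as long as it is bounded. With functions $p(t)$ and $\xi(t)$ to be chosen, write
\[
u=U_p(y)+v(y,t),\qquad\dot\xi=\sigma_p+\beta .
\]
Then
\begin{equation}\label{veq}
v_t=v_{yy}-(f(U_p+v)-f(U_p))_y+\dot\xi v_y+\beta U_p'-\dot p\,\p_pU_p .
\end{equation}
The shock layer is described by $z$, and the far field by $w$, where
\[
z:=(\chi v_1,v_2),\qquad w:=U_p^++v .
\]
Given a reference wave, the incoming and outgoing perturbations are
\[
\rho:=r(w)-\bar r,\qquad\varphi:=s(w)-\bar s,\qquad\psi:=\vartheta\varphi,\qquad\zeta:=\vartheta\varphi_y .
\]
In case (S) we define $X$ by
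\begin{equation}\label{shift}
\dot X=-d^{-1}\int\bar s_y\psi\,dy,\qquad d:=s_*-s(u_+).
\end{equation}
Here $d$ is positive and comparable to $\e$, and $|\dot X|\le\|\psi\|_{L^\infty}$.

Let $\|v\|_*:=\|e^{-\eta y}v\|+\|e^{-\eta y}v_y\|$ and $N:=\|v\|_*+|\beta|+|\dot p|$. Throughout Sections \ref{s:near} and \ref{s:far} we assume, on $[t_0,T]$,
\begin{equation}\label{apriori}
|p|\le3\e,\qquad\|v\|_{W^{1,\infty}}+\|v\|_*\le\omega .
\end{equation}
In particular $\varphi$, $\rho$, $\varphi_y$, $\rho_y$ and $\dot X$ are $O(\omega)$.

By \eqref{veq},
\begin{gather}
z_t=Lz+\beta\bar U'-\dot pV+\cC e_1+\cG,\qquad \cC:=-2\chi'v_{1,y}-\chi''v_1+a_1\chi'v_1,\label{zeq}\\
\|\cG\|_\cX\lesssim\omega_1N .\label{Gbd}
\end{gather}
To see \eqref{Gbd}, note that the right side of \eqref{veq} differs from $Lv+\beta\bar U'-\dot pV$ by
\[
O\big((\omega+|\beta|)(|v|+|v_y|)+\e(|\beta|+|\dot p|)\min(1,e^{\theta y})\big).
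\]
The norm of this remainder in $L^2(e^{-2\eta y}dy)$ is $O(\omega N)$. After the cutoff, passing to the norm of $\cX$ costs a factor $Ce^{2\eta R}=C\e^{-2\delta}$. The other terms of $\cG$ come from cutting off $\bar U_1'$, $V_1$ and the tails of the coefficients of $L$. They are supported in $y\ge R$ and carry a factor $e^{-\theta y}$, so they contribute $O(\e^5N)$.

\subsection{The reduced equation}

We define $(\xi,p)$ by the two scalar differential equations
\begin{equation}\label{mod}
\beta\bar U'-\dot pV+\Pi(\cC e_1+\cG)=-(L+1)\Pi z .
\end{equation}
The term $\cG$ is affine in $(\beta,\dot p)$ with coefficients $O(\omega_1)$, so \eqref{mod} can be solved for $(\beta,\dot p)$. The initial values of $\xi$ and $p$ are free. With this choice, $z$ solves the equation in Lemma \ref{spec} with $h=\cC e_1+\cG$, and
\begin{equation}\label{ell}
\ell(z(t))=e^{-t}\ell(z(0)).
\end{equation}
Since $\|z\|_\cX+\|\cC e_1\|_\cX\lesssim\e^{-2\delta}\|v\|_*$, we also have $|\beta|+|\dot p|+|\dot\xi|\lesssim\omega_1$. So Lemma \ref{ref} applies.

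Introduce the weight $m(y)=(1+e^{-\gamma(y-R)})^{-1}$. It satisfies
\[
0<m'\le\gamma m,\quad|m''|\le\gamma m',\quad m^2/m'=\gamma^{-1}e^{\gamma(y-R)},
\]
and $m\ge\frac12$ for $y\ge R$, while $m\lesssim m'$ for $y\le R+1$. With time integrals and suprema taken over $[t_0,T]$, set
\[
\cA=\int(p-p_*)^2dt,\qquad\cN=\int N^2dt,\qquad\cP=\sup\int m\rho^2+\iint(m'\rho^2+m\rho_y^2).
\]

\begin{lem}\label{near}
We have
\begin{equation}\label{Kz}
\sup\|z\|_{\cX^1}^2+\cN\lesssim K_z:=\|z(t_0)\|^2_{\cX^1}+\e^{-2\delta}(\cP+\iota\e^5+\e^2\cA).
\end{equation}
Moreover $\dot p=F(p)-F(p_*)+\mathsf e$, where
\begin{equation}\label{err}
\int\mathsf e^2dt\lesssim\cP+\iota\e^5+\omega_1^2\cN+\ell(z(t_0))^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $\varrho=r(w)-r_*=\rho+(\bar r-r_*)$, and let $I(t)$ be the norm of $e^{-\eta(y-R)}(|\varrho|+|\varrho_y|)$ in $L^2(R,\infty)$. For $y\ge R$, bound $\rho(y)^2$ by $C\int_R^{R+1}\rho^2+C(y-R+1)\int_R^\infty\rho_y^2$. With \eqref{tail}, this gives
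\begin{equation}\label{I}
\int I^2dt\lesssim\cP+\iota\e^5 .
\end{equation}
Since $dr=(1,0)+O(\omega)$,
\begin{equation}\label{v1}
v_1=\varrho+r_*-r(U_p^+)+O(\omega|v|),\qquad v_{1,y}=\varrho_y+O(\omega|v_y|),
\end{equation}
and $|r_*-r(U_p^+)|\lesssim\e|p-p_*|$ by Lemma \ref{fold}. Using \eqref{v1} for $y\ge R$ and $v=z$ for $y\le R$, we obtain
\begin{align*}
\|v\|_*&\lesssim\|z\|_{\cX^1}+I+\e|p-p_*|,\\
\|\cC e_1\|_\cX&\lesssim\e^{-\delta}(I+\e|p-p_*|)+\omega_1N .
\end{align*}
By \eqref{mod} and \eqref{Gbd}, it follows that $N\lesssim\|z\|_{\cX^1}+\e^{-\delta}(I+\e|p-p_*|)$. Now \eqref{maxreg} and \eqref{I} give \eqref{Kz}, the term $\omega_1^2\cN$ being absorbed.

Next apply $\ell$ to \eqref{mod}:
\[
(M/q)\,\dot p=\int(\chi''+a_1\chi')v_1\,dy+\ell(\cG)+\ell(z).
\]
By \eqref{v1}, the integral equals $a_1(r(U_p^+)-r_*)+O(I+\omega_1N)$. With \eqref{Gbd}, \eqref{ell} and \eqref{I}, this proves \eqref{err}.
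\end{proof}

\section{The far field}\label{s:far}

\subsection{Transversal interactions}

The following is a version of \cite[Lemma 7.1]{BB} that allows a source in divergence form.

\begin{lem}\label{inter}
Let $\sa,\sbb,\sF,\sG\ge0$ be integrable in $y$, and suppose that on $\R\times[t_0,T]$
\[
\sa_t+(\Lambda_1\sa)_y-\sa_{yy}\le\sF,\qquad\sbb_t+(\Lambda_2\sbb)_y-\sbb_{yy}\le\sG+\sB_y ,
\]
with bounded $\Lambda_1\le a_1/2$ and $\Lambda_2\ge a_2/2$, and with $\sB^2\le\sbb\,\sG$. Put $K_\sa=\int\sa(t_0)+\iint\sF$ and $K_\sbb=\int\sbb(t_0)+\iint\sG$. If $\sa=m\rho^2$, then
\[
\iint\sa\,\sbb\,dy\,dt\lesssim\Big(K_\sa+\iint m\rho_y^2\Big)K_\sbb .
\]
\end{lem}

\begin{proof}
Integration gives $\int\sa\le K_\sa$ and $\int\sbb\le K_\sbb$ at all times. Let $k(y)=\operatorname{sech}(\gamma y)$ and $K(y)=\int_{-\infty}^yk$. The potential $\mathcal Q=\iint K(y-y')\sa(y)\sbb(y')\,dy\,dy'$ satisfies
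\[
\dot{\mathcal Q}\le\iint\Big\{\big[(\Lambda_1(y)-\Lambda_2(y'))k+2k'\big]\sa\sbb+k\,\sa\,\sB+K(\sF\sbb+\sa\sG)\Big\}\,dy\,dy' ,
\]
where $\sa,\sF$ are evaluated at $y$ and $\sbb,\sB,\sG$ at $y'$. The bracket is at most $-18\gamma k$, and $|\sB|\le\gamma\sbb+\sG/4\gamma$. Hence $\iiint k(y-y')\sa(y)\sbb(y')\lesssim K_\sa K_\sbb$. The local Sobolev inequality
\[
m\rho^2(y')\lesssim\int k(y-y')\,m(\rho^2+\rho_y^2)(y)\,dy
\]
completes the proof.
\end{proof}

\subsection{Equations and boundary terms}

By \eqref{veq}, $w$ satisfies \eqref{rs} with
\[
g=\big(f(w)-f(U_p+v)+f(U_p)\big)_y+\beta U_p'-\dot p\,\p_p(U_p-U_p^+).
\]
Thus $|g|\lesssim\min(1,e^{-\theta y})(|v|+|v_y|+|\beta|+|\dot p|)$, and
\begin{equation}\label{gbd}
\iint e^{\gamma(y-R)}|g|^2\lesssim\e^{10}\cN .
\end{equation}
Subtracting the equations of the reference wave, on which barred quantities are evaluated, gives
\begin{align}
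\rho_t+(\lambda_1-\dot\xi)\rho_y-\rho_{yy}&=(\dot X-\lambda_1+\bar\lambda_1)\bar r_y+Q_1-\bar Q_1-E_1+g_1,\label{rho}\\
\varphi_t+(\lambda_2-\dot\xi)\varphi_y-\varphi_{yy}&=(\dot X-\lambda_2+\bar\lambda_2)\bar s_y+Q_2-\bar Q_2-E_2+g_2,\label{phi}
\end{align}
where
\begin{equation}\label{Q}
|Q_j-\bar Q_j|\lesssim\varphi_y^2+\rho_y^2+|\bar s_y|(|\varphi_y|+|\rho_y|)+\bar s_y^2(|\varphi|+|\rho|).
\end{equation}
Define
\begin{gather*}
\Phi=\sup\|\psi\|^2+\iint(\psi_y^2+|\bar s_y|\psi^2)+\e\int\dot X^2dt,\\
B_0=\iint_{y\le R+1}m\varphi^2,\qquad B_1=\iint_{y\le R+1}m\varphi_y^2,\\
J_0=\iint m\rho^2\psi^2,\qquad J_1=\iint m\rho^2\zeta^2,\qquad J_2=\iint m\rho^2|\bar s_y| .
\end{gather*}
We have $|\varphi|\lesssim|v|+|p-p_*|+|\bar s-s_*|$ and $|\varphi_y|\lesssim|v_y|+|\bar s_y|$. Also $m\lesssim\e^{-2\delta}e^{-2\eta y}$ for $y\le R+1$. So \eqref{tail} gives
\begin{equation}\label{B}
B_0\lesssim\cA+\iota\e+\e^{-2\delta}\cN,\qquad B_1\lesssim\iota\e^3+\e^{-2\delta}\cN .
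\end{equation}
In the three estimates that follow, $c>0$ is a small constant at our disposal.

\subsection{The outgoing wave}

We claim that
\begin{equation}\label{Kpsi}
\Phi\lesssim K_\psi:=\|\psi(t_0)\|^2+\iota\e+B_0+B_1+\cN+\cP+J_0+J_2 ,
\end{equation}
and that $\sbb=\psi^2$ satisfies the hypothesis of Lemma \ref{inter} with $K_\sbb\lesssim K_\psi$.

Define $\Lambda=a_2+O(\omega_1)$ by $\Lambda\psi^2=\int_0^\psi2\tau\,(\lambda_2(\bar r,\bar s+\tau)-\dot\xi)\,d\tau$. Since $\p_s\lambda_2=1+O(\omega)$,
\[
2(\lambda_2(\bar r,\bar s+\psi)-\dot\xi)\psi\psi_y=(\Lambda\psi^2)_y-(1+O(\omega))\bar s_y\psi^2 .
\]
Multiply \eqref{phi} by $2\vartheta\psi$. The term containing $\lambda_2-\bar\lambda_2$ gives $-2(1+O(\omega))\bar s_y\psi^2+O(|\bar s_y\rho\psi|)$. Using \eqref{Q}, we find
\begin{equation}\label{psi2}
(\psi^2)_t+(\Lambda\psi^2)_y-(\psi^2)_{yy}+2\psi_y^2+\bar s_y\psi^2-2\dot X\bar s_y\psi\le C\mathcal E,
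\end{equation}
with
\begin{align*}
\mathcal E={}&\omega(\psi_y^2+|\bar s_y|\psi^2)+|\rho\psi\psi_y|+|\bar s_y\rho\psi|+|\psi|(|E_2|+|g|)\\
&+1_{y\ge R}(\rho_y^2+|\bar s_y|\rho^2)+1_{[R,R+1]}(\varphi^2+\varphi_y^2+\e^4\dot X^2).
\end{align*}
We bound the two terms containing $\rho\psi$ by $c(\psi_y^2+|\bar s_y|\psi^2)+Cm\rho^2(\psi^2+|\bar s_y|)$. In case (R), $|\psi E_2|\le c|\bar s_y|\psi^2+C\bar s_y^3$. For $\psi g$ we use \eqref{gbd} and the inequality $\int e^{-\gamma(y-R)}\psi^2\lesssim\|\psi_y\|^2$, which holds since $\psi=0$ for $y\le R$. Altogether $\iint\mathcal E\le c\,\Phi+CK_\psi$.

In cases (C) and (R) we have $\bar s_y\ge0$ and $\dot X=0$, so integration of \eqref{psi2} gives \eqref{Kpsi}. In case (S), take $\tau=(s_*-\bar s)/d\in(0,1)$ as independent variable. By Lemma \ref{ref}(iv), $\tau_y=\frac d2\tau(1-\tau)(1+O(\e))$, and by \eqref{shift}, $\dot X=\int_0^1\psi\,d\tau$. We use the inequality
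\[
\int_0^1\Big|\psi-\int_0^1\psi\Big|^2d\tau\le\frac12\int_0^1\tau(1-\tau)\psi_\tau^2\,d\tau
\]
of \cite{KV}, which follows by expansion in Legendre polynomials. It gives
\[
\int|\bar s_y|\psi^2dy\le d\dot X^2+(1+O(\e))\|\psi_y\|^2 .
\]
As $-2\dot X\int\bar s_y\psi=2d\dot X^2$, the last three terms on the left of \eqref{psi2} have integral at least
\[
\tfrac12\|\psi_y\|^2+d\dot X^2\gtrsim\|\psi_y\|^2+\int|\bar s_y|\psi^2+\e\dot X^2 .
\]
This proves \eqref{Kpsi} in case (S).

Finally, the terms $\bar s_y\psi^2$, $\dot X\bar s_y\psi$ and $\mathcal E$ in \eqref{psi2} have space-time $L^1$ norm $O(K_\psi)$. This proves the claim on $K_\sbb$.

\subsection{The derivative of the outgoing wave}

Write \eqref{phi} as $\varphi_t+a_2\varphi_y-\varphi_{yy}=H$. Then
\[
|H|\lesssim\omega_1(|\varphi_y|+|\rho_y|)+|\bar s_y|(|\varphi|+|\rho|+|\dot X|)+|E_2|+|g| .
\]
By Lemma \ref{ref}, \eqref{gbd} and \eqref{Kpsi}, $\iint_{y\ge R}H^2\lesssim\omega_1^2K_\psi$. The function $\zeta$ solves
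\[
\zeta_t+a_2\zeta_y-\zeta_{yy}=\p_yH_1+H_2,
\]
where $H_1=\vartheta H-2\vartheta'\varphi_y$ and $H_2=-\vartheta'H+(a_2\vartheta'+\vartheta'')\varphi_y$. Therefore
\[
(\zeta^2)_t+a_2(\zeta^2)_y-(\zeta^2)_{yy}+\zeta_y^2\le(2\zeta H_1)_y+H_1^2+2|\zeta H_2| .
\]
Since $H_2$ is supported in $[R,R+1]$ and $\zeta(R)=0$, we have $\int|\zeta H_2|\le\|\zeta_y\|\|H_2\|$. It follows that
\begin{equation}\label{Kzeta}
\sup\|\zeta\|^2+\iint\zeta_y^2\lesssim K_\zeta:=\|\zeta(t_0)\|^2+\omega_1^2K_\psi+B_1 .
\end{equation}
Lemma \ref{inter} applies to $\sbb=\zeta^2$, with $\sB=2\zeta H_1$, $\sG=4H_1^2+2|\zeta H_2|$ and $K_\sbb\lesssim K_\zeta$.

\subsection{The incoming wave}

Let $\sa=m\rho^2$, and define $\Lambda_1=a_1+O(\omega_1)$ by $\Lambda_1\rho^2=\int_0^\rho2\tau\,(\lambda_1(\bar r+\tau,\bar s)-\dot\xi)\,d\tau$. Let $S$ be the right side of \eqref{rho}. Multiplying \eqref{rho} by $2m\rho$ gives
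\begin{multline*}
\sa_t+(\Lambda_1\sa)_y-\sa_{yy}+2m\rho_y^2+(|\Lambda_1|m'+m'')\rho^2+4m'\rho\rho_y\\
\le Cm\big(|\bar s_y|\rho^2+|\varphi\rho\rho_y|+|\rho S|\big).
\end{multline*}
Since $|\Lambda_1|\ge10\gamma$, the last three terms on the left add up to at least $m\rho_y^2+5\gamma m'\rho^2$. On the right we use \eqref{Q} and the following bounds:
\begin{align*}
m|\varphi\rho\rho_y|&\le c\,m\rho_y^2+Cm\rho^2\psi^2+C\omega^2m'\rho^2,\\
m|\rho|\varphi_y^2&\le\e^{-11/4}m\rho^2\zeta^2+\e^{11/4}\psi_y^2&&(y\ge R+1),\\
m|\rho|\varphi_y^2&\le c\,m'\rho^2+C\omega^2m\varphi_y^2&&(y\le R+1),\\
m|\rho|(\rho_y^2+|\bar s_y\rho_y|)&\lesssim\omega\,m\rho_y^2+\e\,m|\bar s_y|\rho^2,\\
m|\rho g|&\le c\,m'\rho^2+Ce^{\gamma(y-R)}|g|^2 .
\end{align*}
The remaining part of $m|\rho S|$ is at most a constant times
\[
m|\bar s_y||\rho|\,\Theta\le\e^{-3/4}m|\bar s_y|\rho^2+\e^{3/4}m|\bar s_y|\Theta^2 ,
\]
where $\Theta=|\varphi_y|+\e^2(|\varphi|+|\rho|+|\dot X|)$, with $\bar s_y$ added to $\Theta$ in case (R). By Lemma \ref{ref},
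\[
\iint m|\bar s_y|\Theta^2\lesssim\e^2(\Phi+B_0+B_1+\iota\e+J_2)\lesssim\e^2K_\psi .
\]
After absorbing the small terms and integrating, we obtain
\begin{equation}\label{Krho}
\begin{aligned}
\cP\lesssim K_\rho:={}&\int m\rho^2(t_0)+\e^{11/4}K_\psi+\omega^2B_1+\e^{10}\cN\\
&+J_0+\e^{-11/4}J_1+\e^{-3/4}J_2 .
\end{aligned}
\end{equation}
The same pointwise inequality shows that $\sa$ satisfies the hypothesis of Lemma \ref{inter} with $K_\sa\lesssim K_\rho$. Apply that lemma with $\sbb=\psi^2$, with $\sbb=\zeta^2$, and with the function of Lemma \ref{ref}(iii). This yields
\begin{equation}\label{J}
J_0\lesssim K_\rho K_\psi,\qquad J_1\lesssim K_\rho K_\zeta,\qquad J_2\lesssim\e K_\rho .
\end{equation}

\subsection{Closing the estimates}

Define
\begin{gather*}
E(t)=\|\psi\|^2+\e^{-2+13\delta}\|\zeta\|^2+\e^{-5/2}\int m\rho^2+\e^{-2+2\delta}\|z\|^2_{\cX^1},\\
\cS=E(t_0)+\cA+\iota\e .
\end{gather*}

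\begin{prop}\label{apr}
If \eqref{apriori} holds on $[t_0,T]$ and $\cS\le\e^{1-\delta}$, then
\begin{gather}
\sup E+\Phi+\e^{-5/2}\cP+\e^{-2+2\delta}\cN\lesssim\cS,\label{est1}\\
\int\mathsf e^2dt\lesssim\e^{5/2}\cS+\ell(z(t_0))^2 .\label{est2}
\end{gather}
\end{prop}

\begin{proof}
Let $\mathcal Y=K_\psi+\e^{-2+13\delta}K_\zeta+\e^{-5/2}K_\rho+\e^{-2+2\delta}K_z$. By \eqref{Kz}, \eqref{B}, \eqref{Krho} and \eqref{J},
\begin{gather*}
\cN\lesssim\e^{2-2\delta}\mathcal Y,\quad\cP\lesssim\e^{5/2}\mathcal Y,\quad B_0\lesssim\cS+\e^{2-4\delta}\mathcal Y,\quad B_1\lesssim\e^2\cS+\e^{2-4\delta}\mathcal Y,\\
J_0\lesssim\e^{5/2}\mathcal Y^2,\qquad J_1\lesssim\e^{9/2-13\delta}\mathcal Y^2,\qquad J_2\lesssim\e^{7/2}\mathcal Y .
\end{gather*}
Substituting in the four definitions gives
\begin{align*}
K_\psi&\lesssim\cS+\e\mathcal Y+\mathcal Y^2,&
\e^{-2+13\delta}K_\zeta&\lesssim\cS+\e^\delta\mathcal Y,\\
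\e^{-5/2}K_\rho&\lesssim\cS+\e^{1/4}\mathcal Y+\e^{-3/4-13\delta}\mathcal Y^2,&
\e^{-2+2\delta}K_z&\lesssim\cS+\e^{1/2}\mathcal Y .
\end{align*}
Hence $\mathcal Y\lesssim\cS+\e^{-3/4-13\delta}\mathcal Y^2$. As long as $\mathcal Y\le\e^{1-2\delta}$, the last term is at most $\e^{1/10}\mathcal Y$, so $\mathcal Y\lesssim\cS\le\e^{1-\delta}$. Since $\mathcal Y$ is continuous in $T$ and is $O(\cS)$ at $T=t_0$, this bound holds throughout. Now \eqref{est1} follows from \eqref{Kz}, \eqref{Kpsi}, \eqref{Kzeta} and \eqref{Krho}, and \eqref{est2} follows from \eqref{err}.
\end{proof}

It remains to recover \eqref{apriori}. Let $\|\cdot\|_{\rm ul}$ be the supremum of the $L^2$ norms over unit intervals. For two solutions of \eqref{eq} bounded in $W^{1,\infty}$, Duhamel's formula and the heat kernel bounds give
\begin{equation}\label{smooth}
\|(u-\tilde u)(t)\|_{W^{1,\infty}}\lesssim\|(u-\tilde u)(t-1)\|_{\rm ul}.
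\end{equation}
They also give the usual Lipschitz dependence in $W^{1,\infty}$ over times at most one.

\begin{lem}\label{point}
Suppose that $[0,T]$ is the union of at most two intervals on each of which Proposition {\rm\ref{apr}} applies, and that $\|v(0)\|_{W^{1,\infty}}\le\e$. Then $\|v\|_{W^{1,\infty}}+\|v\|_*\le\omega/2$ on $[0,T]$.
\end{lem}

\begin{proof}
By \eqref{est1}, $\|z\|^2_{\cX^1}+\cN\lesssim\e^{3-3\delta}$ and $\int m\rho^2\lesssim\e^3$. For $y\ge R+1$,
\[
\varphi^2\le2\|\psi\|\|\zeta\|\lesssim\e^{2-15\delta/2}.
\]
Now $v=z$ for $y\le R$, and $|v|\lesssim|\varphi|+|\rho|+\e$ for $y\ge R+1$. On $[R,R+1]$ we use $v_2=z_2$ and \eqref{v1}. Thus $\|v\|_{\rm ul}\lesssim\e^{\delta/4}\omega$.

Apply \eqref{smooth} with $\tilde u$ the traveling wave that equals $U_p(x-\xi)$ at time $t-1$. If $t<1$, start instead from time $0$. Over a unit time, the parameters of $U_p(x-\xi)$ deviate from those of $\tilde u$ by $O(\cN^{1/2})$. Hence $\|v\|_{W^{1,\infty}}\lesssim\e^{\delta/4}\omega$. Finally $\|v\|_*\lesssim\|z\|_{\cX^1}+\|v\|_{W^{1,\infty}}$.
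\end{proof}

\section{Splitting: Proof of Theorems \ref{main} and \ref{alt}}\label{s:proof}

By Lemma \ref{fold}, for $|p|\le3\e$,
\begin{equation}\label{lin}
F(p)-F(p_*)=(p+p_*+O(\e^2))(p-p_*).
\end{equation}

\subsection{Departure from the unstable shock}

Use the reference (C), with $t_0=0$ and $\xi(0)=0$. Write $\alpha=p-\e$, $\alpha_0=\alpha(0)$ and $\ell_0=\ell(z(0))$. Assume
\begin{equation}\label{data}
|\alpha_0|<\e^2,\qquad E(0)<\e^2,\qquad\|v(0)\|_{W^{1,\infty}}+\|v(0)\|_*<\e .
\end{equation}
Then $\ell_0^2\lesssim\e^{4-2\delta}$. For the datum $U_\e+h$, \eqref{data} holds with $\alpha_0=0$ whenever $h$ is small in $\cH$.

Consider times $t$ up to which $|\alpha|\le\e$, \eqref{apriori} holds, and $\cS\le\e^{1-\delta}$. Let $\cA(t)=\int_0^t\alpha^2$. By \eqref{lin}, $\dot\alpha=\mu\alpha+\mathsf e$ with $\e/2\le\mu\le4\e$. Using $2|\alpha\mathsf e|\le\frac\e4\alpha^2+\frac4\e\mathsf e^2$ and \eqref{est2}, we find
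\begin{align}
\alpha(t)^2&\ge\alpha_0^2+\tfrac\e2\cA(t)-\mathcal D,\qquad\mathcal D:=C\big(\e^{3/2}E(0)+\e^{-1}\ell_0^2\big),\label{grow}\\
\alpha(t)^2&\le\alpha_0^2+9\e\cA(t)+\mathcal D .\label{growup}
\end{align}
Since $\mathcal D\lesssim\e^{3-2\delta}$, \eqref{grow} gives $\cA\le3\e$, and so $\cS\le4\e$. Together with Lemma \ref{point}, this shows that the other two conditions cannot fail while $|\alpha|\le\e$. Let $t_1\le\infty$ be the first time at which $|\alpha|=\e$. There are three possibilities.

If $t_1=\infty$, then \eqref{est1} holds on $[0,\infty)$. We show in Section \ref{s:conv} that this gives (a).

If $\alpha(t_1)=\e$, then $p=2\e$ at that time. For $y\le R$ we have $|v|\lesssim\e^{-\delta}\|z\|_{\cX^1}\lesssim\e^{3/2-2\delta}$. This is (c).

If $\alpha(t_1)=-\e$, then $p(t_1)=0$ and $E(t_1)\lesssim\e$, and we change the reference wave.

\subsection{Capture by the split solution}

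From $t_0=t_1$ on, use the reference (R) or (S). The functions $\xi$, $p$, $v$ and $z$ do not depend on the reference. At time $t_1$, the new reference satisfies
\[
\|\vartheta(\bar s-s(u_+))\|^2\lesssim\e,\qquad\|\bar s_y\|^2\lesssim\e^3,\qquad\int m(\bar r-r(u_+))^2\lesssim\e^5 .
\]
So $E(t_1)\lesssim\e$ for the new reference as well. By \eqref{ell}, $\ell(z(t_1))^2\lesssim\e^{4-2\delta}$.

Now let $\alpha=p-p_s$, so that $\alpha(t_1)=\e+O(\e^2)$, and let $\cA(t)=\int_{t_1}^t\alpha^2$. Consider times up to which $|\alpha|\le3\e/2$, \eqref{apriori} holds, and $\cS\le\e^{1-\delta}$. By \eqref{lin}, $\dot\alpha=\mu\alpha+\mathsf e$ with $\mu\le-\e/3$. By \eqref{est2}, $\int\mathsf e^2\lesssim\e^{5/2}(\cA+\e)$. Therefore
\[
\alpha(t)^2+\tfrac\e4\cA(t)\le\e^2+C\e^{5/2}.
\]
Hence $|\alpha|\le1.1\,\e$ and $\cS\lesssim\e$. With Lemma \ref{point}, none of the three conditions can fail. The solution is thus global, and \eqref{est1} holds on $[t_1,\infty)$ with $\cS\lesssim\e$.

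\subsection{Convergence}\label{s:conv}

Suppose that \eqref{est1} holds on $[t_0,\infty)$, with $\cS\lesssim\e$, for any of the three references. Put
\[
D(t)=\sup_y|u-U_{p_*}-\bar w+U_{p_*}^+| .
\]
The function inside the modulus equals $w-\bar w+O(|p-p_*|)$. Treating $y\le R+1$ and $y\ge R+1$ separately, we get
\[
D\lesssim_\e|p-p_*|+\|v\|_*+\|\psi\|_{L^\infty}+\|m^{1/2}\rho\|_{L^\infty}+\iota e^{-c_0a_2\e(t-t_0)/2}.
\]
The first two terms are bounded and square integrable in time. The next two are in $L^4$ in time, by \eqref{est1} and the inequality $\|h\|_{L^\infty}^4\le4\|h\|^2\|h_y\|^2$. So $\int D^4dt\lesssim_\e1$. Moreover $D$ is Lipschitz for $t\ge1$, since $u$ is a bounded solution of \eqref{eq} and $\dot\xi$, $\dot X$ are bounded. Hence $D(t)\to0$.

Also $\dot\xi-\sigma_{p_*}$ and $\dot X$ are square integrable, so $\xi-\sigma_{p_*}t$ and $X$ are $o(t^{1/2})$. In case (R), the Burgers solution $Z$ converges uniformly to the centered rarefaction \cite{IO}. We obtain (a) in case (C), and (b) in cases (R) and (S). This proves Theorem \ref{alt}.

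\subsection{Data that split}

For $-\e^2<\alpha_0<0$, take $p(0)=\e+\alpha_0$ and the datum $U_\e+h_{\alpha_0}$, where
\[
h_{\alpha_0}(x)=\chi_0(\e^{1/2}x-1)\,(U_{\e+\alpha_0}-U_\e)(x).
\]
Then $h_{\alpha_0}\to0$ in $\cH$ as $\alpha_0\to0$. The function $v(0)$ is $O(|\alpha_0|)$ in $W^{1,\infty}$ and is supported in $y\ge\e^{-1/2}>R+1$. Thus $\ell_0=0$ and $\|z(0)\|_{\cX^1}\lesssim e^{-\eta/\sqrt\e}|\alpha_0|$.

Up to an error $O(|\alpha_0|e^{-\theta y})$ supported in $y\ge\e^{-1/2}$, the function $w(0)$ interpolates linearly between $U^+_{\e+\alpha_0}$ and $u_+$ on $[\e^{-1/2},2\e^{-1/2}]$, and is constant on either side. Along this segment, $s$ varies by $O(|\alpha_0|)$ and $r$ by $O(\e|\alpha_0|)$. At $t=0$ we therefore have
\[
\|\psi\|^2\lesssim\e^{-1/2}\alpha_0^2,\qquad\|\zeta\|^2\lesssim\e^{1/2}\alpha_0^2,\qquad\int m\rho^2\lesssim\e^{3/2}\alpha_0^2 .
\]
So $E(0)\lesssim\e^{-3/2+13\delta}\alpha_0^2$. For small $\e$, \eqref{data} holds and $\mathcal D<\alpha_0^2/2$. These strict inequalities persist, with the same $p(0)$, for all $h$ in a neighborhood of $h_{\alpha_0}$ in $\cH$. Let $\mathcal O$ be the union of these neighborhoods.

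For $h\in\mathcal O$, \eqref{grow} becomes
\begin{equation}\label{cone}
\cA'(t)=\alpha(t)^2\ge\tfrac12\alpha_0^2+\tfrac\e2\cA(t),\qquad t\le t_1 .
\end{equation}
Thus $\alpha$ stays negative, and $t_1<\infty$ because $\cA\le3\e$. Hence $\alpha(t_1)=-\e$ and the solution splits. This proves Theorem \ref{main}(i).

\subsection{The eternal solution}

Take $h=h_{\alpha_0}$ and let $\alpha_0\to0$ with $\e$ fixed. By \eqref{growup} and Gronwall's lemma, $t_1\to\infty$. By \eqref{cone}, $\cA(t)\le3\e e^{-\e(t_1-t)/2}$. Proposition \ref{apr} on $[0,t]$ and \eqref{growup} then give, for $t\le t_1$,
\[
\alpha(t)^2+E(t)+\int_0^t(\dot\xi-\sigma_\e)^2\lesssim_\e\alpha_0^2+e^{-\e(t_1-t)/2}.
\]
As in the proof of Lemma \ref{point}, $\|u-U_\e(\cdot-\xi)\|_{\rm ul}\lesssim_\e|\alpha|+E^{1/2}$.

Translate $(\xi(t_1),t_1)$ to the origin. The solutions are uniformly bounded, and $\xi$ and $X$ are uniformly Lipschitz. Along a subsequence they converge locally uniformly, and the limit $u^\infty$ is a bounded smooth solution on $\R\times\R$.

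For $t\le0$, the bounds above pass to the limit. They show that $\xi(t)-\sigma_\e t$ converges at the rate $e^{\e t/4}$ as $t\to-\infty$. After a translation in $x$ we have $\|u^\infty(t)-U_\e(\cdot-\sigma_\e t)\|_{\rm ul}\lesssim_\e e^{\e t/4}$, and \eqref{smooth} gives the uniform bound.

For $t\ge0$, the bounds on $\int D^4dt$ and on the $L^2$ norms of $\dot\xi-\sigma_{p_s}$ and $\dot X$ are independent of $\alpha_0$. They pass to the limit by lower semicontinuity. The argument of Section \ref{s:conv} then shows that $u^\infty$ splits. This proves Theorem \ref{main}(ii). \qed

\section{An example: Proof of Proposition \ref{example}}\label{s:ex}

We prescribe the matrix $A(y)=df(\bar U(y))$ first, and construct $f$ afterward. For $n\in[\frac32,\frac52]$ and small $\tau\ge0$, let
\[
A_-=\begin{pmatrix}1+n&-n\\ n-\tau&1-n\end{pmatrix},\qquad A_+=\begin{pmatrix}-1&0\\0&1\end{pmatrix}.
\]
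The eigenvalues of $A_-$ are $1\pm\sqrt{n\tau}$. Set $A=A_-$ for $y\le0$ and $A=A_+$ for $y\ge\tau$.

For $\tau>0$, join the two on $[0,\tau]$ by a smooth path of matrices with distinct real eigenvalues, uniformly bounded and continuous in $n$. To do so, first lower the $(2,1)$ entry to zero, then move $n$ to $2$, and then follow a fixed path. Such a path exists because these matrices form a connected set. Define $\bar U$ by
\[
\bar U''=A\bar U',\qquad\bar U'=e^{-y}e_1\ \text{ for }y\ge\tau,\qquad\bar U(-\infty)=u_-=0 .
\]

\medskip\noindent\emph{The spectrum.}
Let $v$ be an $L^2$ eigenfunction of $v''-(Av)'$ with $\Re\lambda\ge0$, $\lambda\ne0$. Then $G=\lambda^{-1}(v'-Av)$ is in $L^2$, has derivative $v$, and solves $\lambda G+AG'=G''$. The energy estimate bounds $|\lambda|$ uniformly in $n$ and $\tau$.

Put $k=\sqrt{1+4\lambda}$ and $\nu=(1+k)/2$. Decay at $\mp\infty$ means that $G'=N_-G$ for $y\le0$ and $G'=N_+G$ for $y\ge\tau$, where
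\[
N_-=\tfrac12\big(A_-+(A_-^2+4\lambda)^{1/2}\big),\qquad N_+=\diag(-\nu,1-\nu).
\]
Let $\mathbf G$ be the matrix solution with $\mathbf G(0)=I$ and $\mathbf G'(0)=N_-$. The eigenvalues in question are zeros of
\[
D_\tau(\lambda)=\det\big(\mathbf G'(\tau)-N_+\mathbf G(\tau)\big),
\]
which is analytic for $\Re\lambda>-1/8$.

As $\tau\to0$, $D_\tau\to D_0$ locally uniformly. At $\tau=0$ we have $A_-=I+P$ with $P^2=0$, so $N_-=\nu I+(\nu/k)P$ and
\[
D_0(\lambda)=\det(N_--N_+)=\frac\nu k\,(2k^2-n).
\]
Its only zero is $\lambda=(n-2)/8$, which is simple. By Hurwitz's theorem, for small $\tau$ the function $D_\tau$ has exactly one zero in a fixed large bounded part of $\Re\lambda\ge-1/10$. This zero is real and continuous in $n$, and it changes sign. We choose $n=n_\tau$ so that it equals $0$. Then $n_\tau\to2$, and the first part of (H3) holds.

Since $D_\tau(0)=0$, there is a nonzero solution of $G''=AG'$ that vanishes at $-\infty$ and satisfies $G'=\diag(-1,0)G$ for $y\ge\tau$. It is a multiple of $\bar U$, and its first component vanishes at $+\infty$. This is (H2).

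\medskip\noindent\emph{The coefficient $M$.}
By \eqref{profile}, $\tilde V=\p_\sigma U$ is a bounded solution of $\tilde V'=A\tilde V-\bar U$. So $M$ converges, as $\tau\to0$, to its value at $\tau=0$, $n=2$. In that limit,
\[
\bar U=e^y(2y-1,\,2y-2)\quad(y\le0),\qquad\bar U=(-e^{-y},-2)\quad(y\ge0).
\]
We may take $\tilde V=(ye^{-y},-2)$ for $y\ge0$, so that $\int_0^\infty\tilde V_1=1$. Integrating the equation over $y\le0$ gives
\[
\int_{-\infty}^0\tilde V=A_-^{-1}\Big(\tilde V(0)+\int_{-\infty}^0\bar U\Big)=\begin{pmatrix}-1&2\\-2&3\end{pmatrix}\begin{pmatrix}-3\\-6\end{pmatrix}=\begin{pmatrix}-9\\-12\end{pmatrix}.
\]
Hence $M\to-8$, and $M\neq0$ for small $\tau$.

\medskip\noindent\emph{The flux.}
The limiting curve is a simple arc, regular at $y=0$, since its second component decreases for $y<0$ and its first increases for $y\ge0$. For small $\tau$, the part $y\le0$ is an orbit of a linear flow and the part $y\ge\tau$ is a segment. By $C^1$ convergence, the closure of $\bar U$ is again a simple arc. Fix such a $\tau>0$.

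Let $\mathbf n(y)$ be a unit normal. On a tubular neighborhood of $\bar U([-2,2])$, define
\[
f(\bar U(y)+\varsigma\,\mathbf n(y))=\bar U'(y)+\varsigma A(y)\mathbf n(y).
\]
This equals $A_-u$ where $y\le0$, and $A_+(u-u_0)$ where $y\ge\tau$, with $u_0=\bar U(+\infty)$. Extend $f$ by these affine maps to a neighborhood of the closed arc, and then smoothly to $\R^2$. We have $\bar U'=f(\bar U)$ and $df(\bar U)=A$. So (H1)--(H3) hold, and $f$ is strictly hyperbolic near the arc.

Near $u_0$, the profile lies on the line $u_2=(u_0)_2$. Add to $f$ the term $\frac12(u-u_0)_2^2\,(\pm1,1)$, multiplied by a cutoff equal to one near $u_0$ and supported in a small ball. This changes neither $f$ nor $df$ along the profile, and hence neither $\kappa$ nor $M$. It gives (H4), and the two choices of sign give opposite signs of $q$. \qed

\end{document}
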